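\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}

\title{A short proof of Skresanov's generalization\\ of the Brauer--Fowler theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Skresanov proved that a simple locally finite group is finite of \( n \)-bounded order once the centralizer of one of its involutions contains at most \( n \) involutions. We give a short proof. It depends on the classification of finite simple groups, but uses no character estimates and no description of the classes of involutions, and it treats classical and exceptional groups together. It also gives a quasipolynomial bound on the order.
\end{abstract}

\section*{Introduction}

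A classical theorem of Brauer and Fowler~\cite{BF} says that only finitely many finite simple groups have an involution centralizer of a given order. In Question~11.96 of the Kourovka notebook~\cite{K}, Strunkov asked whether it is enough to bound the number of involutions in the centralizer. Skresanov answered this in 2024 with the help of the classification of finite simple groups (CFSG). The following is his result~\cite[Theorem~1]{Sk}, except that the bound stated in~\cite{Sk} has the form \( C_1 n^{C_2 n^2} \).

\begin{theorem}[mod CFSG]\label{main}
Suppose that an involution \( t \) of a simple locally finite group \( G \) commutes with at most \( n \) involutions. Then \( G \) is finite, and
\[ |G| \leq (2n)^{C \log 2n} \]
for a universal constant \( C \).
\end{theorem}

We know of two earlier proofs that \( |G| \) is bounded for finite \( G \). Skresanov starts from a theorem of Guralnick and Robinson~\cite{GR1}, itself proved case by case, that any two classes of involutions have commuting representatives. He then uses the lists of classes of involutions in groups of Lie type, Gluck's bound on character ratios, and subgroups of the groups with a single class of involutions. Later Guralnick and Robinson~\cite{GR2} proved the stronger statement that \( t \) commutes with many members of every class of involutions. They go through the families of classical and exceptional groups, using the known classes of involutions and their centralizers. Analogues for elements of odd prime order are studied in~\cite{DES}.

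Our proof divides the groups of Lie type only by the parity of the characteristic, and never has to identify \( t \). In characteristic \( 2 \), the involution normalizes a large elementary abelian \( 2 \)-group. In odd characteristic, Glauberman's \( Z^* \)-theorem supplies a conjugate \( u \neq t \) commuting with \( t \). The main observation is that, because \( t \) and \( u \) are conjugate, the orbit of \( u \) under the centralizer of \( t \) in the algebraic group has exactly half the dimension of the class of \( tu \). This dimension is therefore at least the rank, and counting points in the orbit bounds the rank and the field at once. Besides CFSG and the \( Z^* \)-theorem, we quote only general facts on algebraic groups. The passage to locally finite groups is done directly, without Kegel covers.

The argument leaves the following question open.
\medskip

\noindent\textbf{Open problem.}
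\emph{Can \( |G| \) be bounded in terms of \( n \) without CFSG?}

\section*{Proof}

We begin with the case where \( G \) is \emph{finite}. Finitely many groups can be absorbed into the constant \( C \). By CFSG we may thus take \( G \) to be an alternating group or a group of Lie type other than the Tits group.

Let \( G = A_m \). Extend the transpositions of \( t \) to a set of \( \lfloor m/2 \rfloor \) disjoint transpositions. Their even products form an elementary abelian group containing~\( t \), so \( 2^{\lfloor m/2 \rfloor - 1} \leq n+1 \). As \( |G| \leq 2^{m^2} \), the required bound follows.

Let \( G \) be of Lie type. Then \( G = \bG^F/Z \), where \( \bG \) is a simply connected simple algebraic group of rank \( r \) over \( \overline{\mathbb{F}}_p \), \( F \) is a Steinberg endomorphism, and \( Z = Z(\bG)^F \). The group \( Z \) has order prime to \( p \), and is cyclic or of order~\( 4 \). Let \( q > 1 \) be the real number such that some power \( F^\delta \) is the Frobenius map of an \( \mathbb{F}_{q^\delta} \)-structure. Then \( q \geq \sqrt 2 \), and \( q \geq 3 \) for odd \( p \), since \( {}^2G_2(3) \) is not simple. Fix an \( F \)-stable Borel subgroup \( TU \), where \( T \) is an \( F \)-stable maximal torus and \( U \) is the unipotent radical; then \( U^F \) is a Sylow \( p \)-subgroup of \( \bG^F \). See~\cite{MT} for this background. We need the following two propositions.

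\begin{proposition}[Glauberman's \( Z^* \)-theorem~\cite{Gl}]\label{zstar}
In a nonabelian finite simple group, every involution commutes with one of its conjugates other than itself.
\end{proposition}

\begin{proposition}\label{alg}
Let \( H \) be a closed connected \( F \)-stable subgroup of \( \bG \).
\begin{enumerate}
\item[(a)] The map \( g \mapsto g^{-1}F(g) \) sends \( H \) onto \( H \).
\item[(b)] If \( H \) is reductive, then \( (1-1/q)^r \leq |H^F|/q^{\dim H} \leq (1+1/q)^r \).
\item[(c)] If \( H \leq U \) is normalized by \( T \), then \( H \) is a product of root subgroups and \( |H^F| = q^{\dim H} \).
\item[(d)] If \( H \) is reductive and normalized by a semisimple element \( s \in \bG \), then \( C_H(s)^\circ \) is reductive, and its Lie algebra is the fixed space of \( s \) on the Lie algebra of \( H \).
\end{enumerate}
\end{proposition}

Part (a) is the Lang--Steinberg theorem~\cite[10.1]{St}. Part (b) is read off from the order formula \( |H^F| = q^{\dim H} \prod_i (1 - \varepsilon_i q^{-d_i}) \), which has \( \operatorname{rank} H \leq r \) factors, with roots of unity \( \varepsilon_i \) and integers \( d_i \geq 1 \); see~\cite[\S\S2.9, 3.3]{Ca}. For (c) see~\cite[14.4]{Bo} and~\cite[\S11]{St}, and for (d) see~\cite[\S\S7--9]{St} and~\cite[9.1]{Bo}.

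It is enough to show that
\begin{equation}\label{goal}
q^r \leq (4n)^8.
\end{equation}
Indeed, \eqref{goal} gives \( r \leq 16 \log_2 4n \). Since \( \dim \bG \leq 4r^2 \) and \( q+1 \leq q^3 \), part (b) then yields \( |G| \leq (q+1)^{4r^2} \leq (4n)^{96r} \), a bound of the required form.
\medskip

\emph{Suppose that \( p = 2 \).} The Dynkin diagram has a subdiagram of type \( A_k \) with \( k \geq r/2 \). Hence \( U \) contains the unitriangular group of degree \( k+1 \), and the nilpotency class \( c \) of \( U \) is at least \( r/2 \). The terms of the lower central series
\[ U = \gamma_1(U) > \dots > \gamma_{c+1}(U) = 1 \]
are closed, connected, \( F \)-stable and normalized by \( T \). The term \( A = \gamma_{\lfloor c/2 \rfloor + 1}(U) \) is abelian, and \( \dim A \geq c/2 \geq r/4 \) because the dimension drops at each step. By~(c), \( E = A^F \) is an elementary abelian normal subgroup of \( U^F \) of order at least \( q^{r/4} \).

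As \( |Z| \) is odd, we may identify \( U^F \) with a Sylow \( 2 \)-subgroup of \( G \), and assume that it contains \( t \). The endomorphism \( e \mapsto e e^t \) of \( E \) has both its kernel and its image in \( C_E(t) \). Thus \( q^{r/4} \leq |C_E(t)|^2 \leq (n+1)^2 \), and \eqref{goal} holds.
\medskip

\emph{Suppose that \( p \) is odd.} By Proposition~\ref{zstar}, \( t \) commutes with a conjugate \( u \neq t \). Choose conjugate preimages \( x, y \in \bG^F \) of \( t, u \). Then \( x^2 \), \( y^2 \), \( (xy)^2 \) and \( [x,y] \) lie in \( Z \), so \( x \), \( y \) and \( xy \) are semisimple; none of these three is central. Put
\[ X = C_{\bG}(x)^\circ, \qquad Y = C_X(y). \]
These groups are \( F \)-stable, and \( y \) normalizes \( X \) since \( [x,y] \) is central. By~(d), \( X \) and \( Y^\circ \) are reductive. We claim that
\begin{equation}\label{dim}
\dim X - \dim Y \geq r.
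\end{equation}

The elements \( x \) and \( y \) act on the Lie algebra \( \fg \) of \( \bG \) as commuting involutions. Write \( \fg = \fg_{++} \oplus \fg_{+-} \oplus \fg_{-+} \oplus \fg_{--} \), where the signs are the eigenvalues of \( x \) and \( y \), respectively. By~(d), \( \dim X - \dim Y = \dim \fg_{+-} \). Being conjugate, \( x \) and \( y \) have fixed spaces of equal dimension, so \( \dim \fg_{+-} = \dim \fg_{-+} \). But \( \fg_{+-} \oplus \fg_{-+} \) is the \( (-1) \)-eigenspace of \( xy \). If we take roots with respect to a maximal torus containing \( xy \), it follows that \( \dim X - \dim Y \) is the number of positive roots \( \alpha \) with \( \alpha(xy) = -1 \).

Every root takes the value \( \pm 1 \) on \( xy \). Mark the simple roots with value \( -1 \); there is at least one, as \( xy \) is not central. From each of the \( r \) nodes of the Dynkin diagram, take a shortest path to the set of marked nodes, of length zero if the node is marked. Such a path contains no marked node but its last, so different starting nodes give different sets of nodes. Summing the simple roots along each path, we get \( r \) distinct positive roots with value \( -1 \). This proves~\eqref{dim}.

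Now consider the set
\[ \Omega = \{ g y g^{-1} \mid g \in X \} \cap \bG^F. \]
Each \( w \in \Omega \) is noncentral and satisfies \( w^2 = y^2 \in Z \) and \( [x,w] = [x,y] \in Z \). So its image in \( G \) is an involution commuting with \( t \). Two elements of \( \Omega \) with the same image differ by some \( z \in Z \) with \( z^2 = 1 \), and hence \( |\Omega| \leq 4n \).

For a lower bound, note that for \( g \in X \) we have \( g y g^{-1} \in \Omega \) exactly when \( g^{-1}F(g) \in Y \). These elements \( g \) make up \( \ell |\Omega| \) cosets \( gY^\circ \), where \( \ell = |Y:Y^\circ| \), and \( X^F \) permutes these cosets by left multiplication. The map
\[ gY^\circ \mapsto g^{-1}F(g)Y^\circ \in Y/Y^\circ \]
is well defined, constant on orbits, and surjective by~(a) applied to \( X \). So there are at least \( \ell \) orbits, and some orbit has length at most \( |\Omega| \). The stabilizer of a coset \( gY^\circ \) in that orbit is \( H^F \), where \( H = gY^\circ g^{-1} \) is \( F \)-stable because \( g^{-1}F(g) \in Y \). By~(b), \eqref{dim} and \( q \geq 3 \),
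\[ 4n \geq |\Omega| \geq \frac{|X^F|}{|H^F|} \geq q^r \left( \frac{q-1}{q+1} \right)^{r} \geq \left( \frac q2 \right)^r \geq q^{r/3}. \]
This gives \eqref{goal} and completes the finite case. Write \( f(n) \) for the bound obtained.
\medskip

Finally, let \( G \) be any simple locally finite group as in the theorem, and let \( K \) be a finite subgroup containing all involutions that commute with \( t \). Every finite subset of \( G \) lies in such a subgroup, so it suffices to bound \( |K| \) in terms of~\( n \).

By simplicity, for each \( 1 \neq g \in K \) the group \( K \) lies in a subgroup generated by finitely many conjugates of \( g \). Let \( L \) be the finite group generated by \( K \) and all the conjugating elements involved. Then a normal subgroup of \( L \) either contains \( K \) or meets it trivially. Let \( N \) be the largest normal subgroup of odd order in \( L \), and let \( M/N \) be a minimal normal subgroup of \( L/N \). Since \( t \notin N \), we have \( K \cap N = 1 \). The group \( M \) has even order, so it has an odd number of involutions, and \( t \) centralizes one of them. Thus \( K \cap M \neq 1 \) and \( K \leq M \). Therefore \( K \) embeds in
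\[ M/N = S_1 \times \dots \times S_k, \]
where the \( S_i \) are isomorphic simple groups of even order.

The involution \( tN \) commutes with at most \( n \) involutions of \( M/N \). Indeed, if \( wN \) is one of them, then a Sylow \( 2 \)-subgroup of \( \langle t, w \rangle N \) containing \( t \) maps isomorphically onto \( \langle tN, wN \rangle \), so \( wN \) is the image of an involution commuting with~\( t \). Write \( tN = (t_1, \dots, t_k) \). Each \( t_i \) has order at most \( 2 \) and so commutes with an involution of \( S_i \), whence \( k \leq n \). Some \( t_i \) is an involution, and the finite case applied to it gives \( |S_i| \leq f(n) \). Hence \( |K| \leq f(n)^n \). It follows that \( G \) is finite, and then \( |G| \leq f(n) \). \qed

\section*{Acknowledgements}

The idea of counting the conjugates of a commuting involution under \( C_G(t) \) appears in Guralnick and Robinson~\cite{GR2}, who choose that involution family by family. They also remark, without proof, that the variety of conjugates of one involution commuting with another has dimension growing linearly with the rank. The eigenspace count behind~\eqref{dim} is a linear form of the Brauer--Wielandt formula, and the estimate for \( |\Omega| \) is a standard use of the Lang--Steinberg theorem. A similar count for alternating groups occurs in~\cite[Lemma~3.1]{DES}. In the locally finite case, the parity argument and the passage to a quotient by an odd order subgroup come from~\cite{Sk}, and the choice of \( L \) is the first step in the usual construction of Kegel covers~\cite{KW}.

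\begin{thebibliography}{99}

\bibitem{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{BF} R.~Brauer, K.~A.~Fowler, On groups of even order, \emph{Ann. of Math.} \textbf{62} (1955), 565--583.

\bibitem{Ca} R.~W.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{DES} A.~Dioguardi Burgio, K.~Ersoy, E.~Salati, Brauer--Fowler bounds for elements of odd prime order, arXiv:2608.15194.

\bibitem{Gl} G.~Glauberman, Central elements in core-free groups, \emph{J. Algebra} \textbf{4} (1966), 403--420.

\bibitem{GR1} R.~M.~Guralnick, G.~R.~Robinson, Commuting involutions and elementary abelian subgroups of simple groups, arXiv:2012.08693.

\bibitem{GR2} R.~M.~Guralnick, G.~R.~Robinson, Commuting involutions in finite simple groups, arXiv:2407.16926.

\bibitem{KW} O.~H.~Kegel, B.~A.~F.~Wehrfritz, \emph{Locally finite groups}, North-Holland, 1973.

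\bibitem{K} E.~I.~Khukhro, V.~D.~Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka notebook}, arXiv:1401.0300.

\bibitem{MT} G.~Malle, D.~Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge University Press, 2011.

\bibitem{Sk} S.~V.~Skresanov, A generalization of the Brauer--Fowler theorem, arXiv:2402.05437.

\bibitem{St} R.~Steinberg, Endomorphisms of linear algebraic groups, \emph{Mem. Amer. Math. Soc.} \textbf{80} (1968).

\end{thebibliography}

\end{document}
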